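\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amsfonts}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A Short Proof of the Multi-Cake Cutting Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A resource made of $m$ disjoint intervals is to be shared by $n$ agents, none of whom accepts more than $k$ sub-intervals. Segal-Halevi showed that the best fraction of the total value that can be promised to every agent is $\min(1/n,\,k/(m+n-1))$. This paper derives the lower bound from a single lemma, whose proof takes less than a page and invokes no earlier fair-division or matching theorem. The main simplification is that one sweep of a knife, in which each agent counts only her best $k$ pieces, replaces the original search for a ``threshold pair''. The proof still yields a polynomial-time algorithm with at most $n-1$ cuts, and it still gives each agent $1/n$ of her best $k$ islands at the same time.
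\end{abstract}

\section{Introduction}
Suppose $n$ farmers dissolve a cooperative that owns $m$ separate fields (``islands''). They disagree about which parts of the land are valuable, and none of them can work more than $k$ separate plots. How much can each of them be promised?

Let $r(m,k,n)$ be the largest fraction such that, whatever the valuations, every agent can be given at most $k$ intervals worth that fraction of her value for the whole property. Segal-Halevi \cite{SH21} determined this number.

\begin{maintheorem}[\cite{SH21}]
\label{thm:main}
For all positive integers $m,k,n$:\quad
$r(m,k,n)=\min\left(\frac1n,\ \frac{k}{m+n-1}\right)$.
\end{maintheorem}

This paper gives a shorter proof. The upper bound comes from one instance (\textbf{Section \ref{sec:upper}}), so the work is in the lower bound (\textbf{Section \ref{sec:algorithm}}).

The ordinary moving knife fails for the following reason. If an agent takes her whole share from one island, the others are left with less value spread over just as many islands. To prevent this, every share should also remove $k-1$ whole islands.

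Let the knife travel through the islands in order, and let an agent call ``stop'' when her best $k$ pieces behind the knife are enough for her. If nobody calls within the first $k-1$ islands, then the first caller automatically takes $k-1$ whole islands and the left end of another. So all that is needed is a starting point: $k-1$ islands that satisfy nobody. A maximum matching either supplies one, or shows how to serve some agents with whole islands.

The same argument gives the relative guarantee of \cite{SH21} simultaneously (\textbf{Section \ref{sec:relative}}).

\begin{maintheorem}[\cite{SH21}]
\label{thm:relative}
The allocation of Theorem \ref{thm:main} can be chosen so that every agent also gets at least $1/n$ of the value of her $k$ best islands (of all the islands, if $m<k$).
\end{maintheorem}

\subsection{Related work}
The case $m=k=1$ is classical \cite{St48,DS61}, and the case $k=1$ appears in \cite{SNHA17,SH18}. For general $k$, the only earlier proof we know is that of \cite{SH21}. Its lower bound uses five lemmas, five algorithms and a theorem on envy-free matchings.

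We keep several of its ideas: the extremal instance, the normalization, shares made of $k-1$ whole islands and the left end of another, and the notion of a barren set. The differences are these.

(a) In \cite{SH21}, a barren set is turned into a ``threshold pair'' by a separate iterative algorithm with its own invariant and termination proof, and the pair is passed to an auction. Here both stages are one sweep of the knife. Valuing a region by its best $k$ pieces also occurs in \cite{SH21}, for the envy-free results.

(b) The envy-free matching theorem \cite{AS22,SH21} is not needed. We still use a maximum matching, but only look at the agents reachable from one unmatched vertex. This is the standard alternating-path argument, which also underlies that theorem. The idea of serving a matched group whose pieces nobody else wants goes back to Kuhn's lone-divider method \cite{Ku67}.

(c) There is no recursion on sub-instances whose input conditions must be restored. We extend one partial allocation, and the normalization enters through one inequality.

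Some works on indivisible goods use a related device. In particular, Hummel and Hetland \cite{HH21} handle cardinality constraints by starting from a bag of cheap items and improving it until some agent accepts it. They first reduce to agents with a common ranking of the items. That reduction does not directly apply when several agents share an island.

\section{Preliminaries}
The \emph{multicake} $C$ is a union of $m$ disjoint bounded intervals, the \emph{islands}. Below, an \emph{interval} always lies inside one island. Each agent $i\in\{1,\dots,n\}$ has a finite non-atomic measure $V_i$ on $C$, for example the integral of a non-negative density. Thus the value of an interval depends continuously on its endpoints, and single points can be ignored.

An \emph{allocation} consists of disjoint sets $Z_1,\dots,Z_n\subseteq C$, which need not cover $C$. It is \emph{$k$-feasible} if each $Z_i$ is a union of at most $k$ intervals. We identify a collection of intervals with its union.

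\section{Upper Bound}
\label{sec:upper}
\begin{lemma}
\label{lem:upper}
$r(m,k,n)\le\min\left(\frac1n,\frac{k}{m+n-1}\right)$.
\end{lemma}
\begin{proof}
Take the instance of \cite{SH21}: the agents share one measure, under which one island is worth $n$ and each other island is worth $1$. The total is $m+n-1$, and in any allocation somebody gets at most $1/n$ of it. Also, somebody gets value at most $1$ from the large island. Each of her intervals is then worth at most $1$, so in a $k$-feasible allocation she gets at most $k$.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

\subsection{Main loop}
Put $m^*:=\max(m,\ n(k-1)+1)$. Then $m^*+n-1=\max(m+n-1,\ nk)$, so the fraction in Theorem \ref{thm:main} equals $k/(m^*+n-1)$. Rescale the measures so that
\[
V_i(C)=m^*+n-1\qquad\text{for all } i.
\]
(An agent with $V_i(C)=0$ is content with anything, so her measure may first be replaced by length.) Say that agent $i$ \emph{likes} $Z$ if $V_i(Z)\ge k$. We must give every agent at most $k$ intervals whose union she likes.

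\begin{definition}
A \emph{partial allocation} gives disjoint shares to some number $\ell$ of \emph{served} agents; the other agents are \emph{waiting}. It is \emph{safe} if:
\begin{itemize}
\item[(a)] each served agent likes her share, which consists of at most $k$ intervals;
\item[(b)] each waiting agent values each of the $\ell$ shares at most $k$;
\item[(c)] the unallocated cake consists of at most $m^*-\ell(k-1)$ intervals, no two in the same island.
\end{itemize}
\end{definition}

The algorithm starts by serving nobody, which is safe, and applies the lemma below until nobody is waiting.

\subsection{Serving more agents}
\begin{lemma}
\label{lem:extend}
A safe partial allocation in which some agent is waiting extends to a safe partial allocation that serves more agents.
\end{lemma}
\begin{proof}
Let $w:=n-\ell\ge1$ and $p:=m^*-\ell(k-1)$, so that $p\ge w(k-1)+1\ge k$. By (c), after adding empty intervals, the unallocated cake consists of exactly $p$ intervals, which we call \emph{remnants}. A \emph{bag} is a set of $k-1$ remnants. A set is \emph{barren} if no waiting agent likes it.

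\medskip\noindent\textbf{Step 1: count.}
By (b), a waiting agent values the $p$ remnants together at least
\[
m^*+n-1-\ell k\;=\;p+w-1\;\ge\;p .
\]
Hence she likes the union of her $k$ best remnants.

\medskip\noindent\textbf{Step 2: match.}
Choose $w$ disjoint bags (for $k=1$, take $w$ copies of the empty bag). Join each waiting agent to those she likes, and take a maximum matching $M$. If $M$ is perfect, give every waiting agent her bag, and we are done.

Otherwise some bag $A_0$ is unmatched. Let $L$ be the set of agents reachable from $A_0$ by paths whose edges are alternately outside and inside $M$. Every agent in $L$ is matched, since otherwise switching the edges along her path would enlarge $M$. These paths therefore continue to the bags matched to $L$. So every waiting agent who likes $A_0$, or likes a bag matched to $L$, is herself in $L$.

If $L\neq\emptyset$, give each agent in $L$ her bag. Nobody still waiting likes these bags, and each removes $k-1$ remnants, so (a)--(c) hold and we are done. If $L=\emptyset$, then $A_0$ is barren, and we go on.

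\medskip\noindent\textbf{Step 3: cut.}
List the remnants as $I_1,\dots,I_p$, beginning with those of $A_0$. Let $q$ be the least index such that some $k$ of $I_1,\dots,I_q$ form a set that is not barren; it exists by Step 1. By minimality this set is $A\cup I_q$ for a bag $A$. The bag $A$ is barren: if $q=k$ it is $A_0$, and if $q>k$ it lies in a set of $k$ of $I_1,\dots,I_{q-1}$.

Let $P$ be the part of $I_q$ to the left of a knife. As the knife crosses $I_q$, the maximum of $V_i(A\cup P)$ over the waiting agents $i$ moves continuously from below $k$ to at least $k$. Stop where it equals $k$, and give $A\cup P$ to an agent attaining the maximum. Then (a) and (b) hold. So does (c), because the $k-1$ remnants of $A$ are gone and $I_q\setminus P$ is an interval, possibly empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After at most $n$ applications of Lemma \ref{lem:extend}, all agents are served. By (a), the allocation is $k$-feasible and each agent gets at least $k/(m^*+n-1)=\min\left(\frac1n,\frac{k}{m+n-1}\right)$ of her total value. Lemma \ref{lem:upper} gives the reverse inequality.
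\end{proof}

\begin{remark}
The algorithm runs in polynomial time with the usual evaluation and mark queries. A round needs the values of the remnants and one maximum matching. The index $q$ is found by adding up each waiting agent's $k$ largest values in each initial segment of the list. Each waiting agent who likes $A\cup I_q$ then marks a point where her value reaches $k$, and the leftmost mark is used. Only Step 3 cuts the cake, and a last waiting agent can simply take the $k$ remnants of Step 1. So at most $n-1$ cuts are made.
\end{remark}

\subsection{Example}
Let $k=2$, $n=4$ and $m=6$, so that the total value is $9$, the target is $2$, and a bag is a single remnant. The densities are constant on each island, with the following values.
\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
Agents & $C_1$ & $C_2$ & $C_3$ & $C_4$ & $C_5$ & $C_6$\\\hline
1 and 2 & 2.25 & 2.25 & 2.25 & 2.25 & 0 & 0\\
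3 and 4 & 1 & 1 & 0.5 & 1 & 2.75 & 2.75\\\hline
\end{tabular}
\end{center}
Choose the bags $C_1,C_2,C_3,C_5$, and match agents $1,2,3$ to $C_1,C_2,C_5$. From the unmatched bag $C_3$ we reach $L=\{1,2\}$, so these two agents take $C_1$ and $C_2$.

In the next round choose the bags $C_3,C_4$. Both are barren, so we start the list with $A_0=C_3$. The knife passes $C_4$, since $C_3\cup C_4$ is worth only $1.5$, and stops inside $C_5$. Agent 3 takes $C_4$ and a left part of $C_5$ worth $1$. Agent 4 takes $C_6$ and the rest of $C_5$.

\subsection{Open question}
In the example, no safe partial allocation serves exactly one agent. By (c) her share would contain a whole island, and every island is worth more than $2$ to two agents, contradicting (b). So Step 2 cannot simply be omitted from this proof.
\begin{open}
Does Theorem \ref{thm:main} have an equally short proof that uses no matching argument?
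\end{open}

\section{Relative Value Guarantee}
\label{sec:relative}
The scaling of the measures was used only to show, in Step 1, that each waiting agent likes her $k$ best remnants. Any other scaling with this property works as well.

\begin{proof}[Proof of Theorem \ref{thm:relative}]
Scale each agent's measure so that the larger of the two amounts promised to her equals $k$. If this is the amount of Theorem \ref{thm:main}, then Step 1 applies to her unchanged. Otherwise her $k$ best islands are worth $nk$. While she is waiting, (b) shows that at least $nk-\ell k\ge k$ of this value is unallocated, and (c) shows that it lies in at most $k$ remnants. So she again likes her $k$ best remnants. Lemma \ref{lem:extend} therefore remains valid, and every agent receives at least $k$.
\end{proof}

\end{document}
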